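# Exponentially Small Discreteness Effects in Ordered Population Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloning algorithms evaluate large deviation functions with a systematic error caused by the finite number $N$ of clones. This error is of order $1/N$ under uniform pruning, and the time delay correction of Guevara Hidalgo and Lecomte leaves an error of the same order. We show how to remove it to all orders in $1/N$. The clones are kept in genealogical order, and the cloning rate is averaged over a fixed window of positions. For a constant population pruned at the end of the list, we prove that the systematic error is at most $Ce^{-c\sqrt N}$, while the stochastic error keeps its usual order. For a non-constant population generated with at most $N$ clones in memory, the systematic error is at most $Ce^{-cN}$. Both bounds hold for runs of finite length, for every finite irreducible Markov chain and every value of the bias parameter. Neither extrapolation nor history-dependent weights are used.

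*Keywords:* Cloning Algorithm, Large Deviation Function, Population Control Bias, Branching Process

## 1. Introduction

Rare fluctuations of a current or an activity are described by a large deviation function (ldf) $\Psi(s)$, the principal eigenvalue of a tilted generator. Population dynamics [2, 3], which descends from diffusion Monte Carlo [4], evaluates it by letting copies of the system move, multiply and die. A finite population does this with a systematic error, which averaging over runs cannot reduce.

Guevara Hidalgo and Lecomte [1] studied this error for a growing population stopped at a maximal size $N$. They discarded the initial transient, shifted the runs in time so that they end together, and found numerically a better estimate for a two-state process. For constant populations the error was later shown to scale as $1/N$, which allows extrapolation [5, 6]. The rigorous theory of these particle systems [7–9] gives the corresponding bound $C/N$.

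The established way to go further is to weight each measurement by the population growth over the preceding $\ell$ steps [10]. The resulting ratio estimator has an error of order $e^{-c\ell}/N$ in the limit of an infinitely long run [11, 12]. For a run of length $T$, the bound of [12] also contains a term of order $(1+\ell)^2/(NT)$. Particle Gibbs methods reduce the bias geometrically for finite-horizon problems, by repeatedly simulating the population conditionally on a stored trajectory [13].

In this article we change the organization of the population itself. Each new clone is placed immediately behind its parent, and we measure in a fixed window of the resulting list. We obtain two results.

- **Constant population (Theorem 1).** Pruning the last clone of the list gives a systematic error at most $Ce^{-c\sqrt N}$ after a transient of duration $\sqrt N$. For any measurement time $T$, the mean square error is at most $C/(NT)+Ce^{-c\sqrt N}$.
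- **Non-constant population (Theorem 2).** With at most $N$ clones stored, a run of mean cost $O(N^3)$ has a systematic error at most $Ce^{-cN}$ and a mean square error $O(N^{-3})$.

To our knowledge, the first is the only constant-population cloning algorithm whose clones sample the target distribution beyond all orders in $1/N$ without reweighting. Unlike the exponential bounds of [11, 12], both results concern the expectation of a finite run.

Several ingredients have precedents. Ordering a population and removing its last member is the principle of the lookdown construction [14], where the order is exchangeable rather than genealogical. The size-biasing on which we rely is the inspection paradox, which was used for bias reduction in [15]. Depth-first generation of clones appears in [16] and, for diffusion Monte Carlo, in [17].

Section 2 fixes the setting, and Section 3 shows that the usual estimators have errors of order $1/N$. Section 4 establishes the main property of ordered populations. Section 5 introduces the new pruning rule and bounds its fluctuations. The two estimators are assembled in Section 6 and discussed in Section 7.

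## 2. Population Dynamics and Large Deviation Functions

### 2.1 The $s$-modified Dynamics

Consider an irreducible Markov chain on a finite set, with rates $W(x\to x')$ and escape rates $r(x)$. An observable $O_t$ increases by $g(x,x')$ at each jump. For a fixed real $s$, let $W_s=e^{-sg}W$, let $r_s$ be its escape rates, and put

$$V=r_s-r,\qquad \mathcal Lf(x)=\sum_{x'}W_s(x\to x')[f(x')-f(x)].$$

The ldf $\Psi=\lim_{t\to\infty}t^{-1}\log\mathbb E\,e^{-sO_t}$ is the principal eigenvalue of $\mathcal L+V$. Let $\nu$ and $h$ be the positive left and right eigenvectors, normalized by $\nu(1)=\nu(h)=1$. Since $\mathcal L1=0$,

$$\Psi=\nu(V).\tag{1}$$

Write $P_t=e^{t(\mathcal L+V-\Psi)}$, and let $\|\cdot\|$ be the maximum norm. By the Perron–Frobenius theorem there are $A,\gamma>0$ such that, for all complex $f$,

$$\|P_tf-\nu(f)h\|\le Ae^{-\gamma t}\|f\|.\tag{2}$$

Fix also $K\ge\max h/\min h$ and $R\ge\max(\|r_s\|,\max V-\min V)$. Both $h$ and $P_t1$ take values in $[1/K,K]$. The letters $C,c$ denote positive constants that may change from line to line. They depend only on $A,\gamma,K,R$, and not otherwise on the number of configurations.

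### 2.2 Non-Constant and Constant Populations

In the *free* (non-constant) dynamics, clones jump independently with rates $W_s$. Given a piecewise constant reference rate $\kappa_t$, a clone at $x$ splits in two or dies at the respective rates

$$b_t(x)=(V(x)-\kappa_t)^+,\qquad d_t(x)=(\kappa_t-V(x))^+.$$

The case $\kappa=0$ is the algorithm of [1], with cloning performed at Poisson times instead of being accumulated until the next jump.

Let $Z_t(f)$ be the sum of $f$ over the clones, and $Z_t=Z_t(1)$. Starting from one clone at $x$ at time $t$, we have $\mathbb E Z_{t'}(f)=Q_{t,t'}f(x)$, where

$$Q_{t,t'}=\Lambda(t,t')P_{t'-t},\qquad \Lambda(t,t')=\exp\int_t^{t'}(\Psi-\kappa_\tau)\,d\tau .\tag{3}$$

In the *uniform* (constant-population) algorithm, $N$ clones jump with rates $W_s$. At rate $V(x)-\min V$, a clone at $x$ overwrites a clone chosen uniformly among all $N$. If $\eta_t$ is the empirical distribution of the clones, the estimator is the time average of $\eta_t(V)$.

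### 2.3 The Two-State Process

The example of [1] has $W(0\to1)=\lambda$, $W(1\to0)=1-\lambda$ and $g=1$. For $\lambda\le1/2$ and $s\le0$, the eigenvalue equations give

$$\Psi=-\frac12+\frac12\sqrt{1-4\lambda(1-\lambda)(1-e^{-2s})},\qquad \Big(\frac{\max h}{\min h}\Big)^2=\frac{1+\Psi/\lambda}{1+\Psi/(1-\lambda)}.$$

For the values used there, $\lambda=0.3$ and $-0.3\le s\le0$, one may take $K^2=1.24$.

## 3. Discreteness Effects in the Usual Estimators

### 3.1 After the Time Delay

Take $\lambda=1/2$, $s<0$ and $\kappa=0$. Then $V\equiv\Psi$, and the times spent at the sizes $j=N_0,\dots,N-1$ are independent exponentials of rates $j\Psi$.

The time delay aligns the runs at the moment they reach $N$. Read backwards from that moment, a run is a pure death process with rate $\Psi$ per clone. Its size $\tilde N(\tau)$ at time $\tau$ before the end is therefore binomial with parameters $N-1$ and $e^{-\Psi\tau}$. This fails only if the run is shorter than $\tau$, which has exponentially small probability for fixed $N_0$ and $\tau$. Expanding the logarithm about the mean gives

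$$\mathbb E\log\tilde N(\tau)=\log(N-1)-\Psi\tau-\frac{e^{\Psi\tau}-1}{2N}+O(N^{-2}).$$

On any fixed interval before the end, the slope of the delayed log-population thus exceeds $\Psi$ by at least $\Psi/(2N)+O(N^{-2})$.

### 3.2 Under Uniform Pruning

Each possible transition of the uniform algorithm has some rate $\omega$ and multiplies $\eta(h)$ by some factor $1+\xi$. Summing over transitions,

$$|\xi|\le K/N,\qquad \sum\omega\le2RN,\qquad \sum\omega\,\xi=\Psi-\eta(V).\tag{4}$$

The last identity holds because the drift of $\eta(h)$ is $\eta(\mathcal Lh)+\eta(Vh)-\eta(V)\eta(h)$. In the stationary state $\log\eta(h)$ has zero mean drift, so

$$\Psi-\mathbb E\,\eta(V)=\mathbb E\sum\omega\,[\xi-\log(1+\xi)].\tag{5}$$

This is a form of the classical relation between bias and variance [18].

For $N\ge2K$, each bracket in (5) is at least $\xi^2/4$. If $V$ is not constant, some allowed jump $x\to x'$ changes $h$. It contributes at least a positive multiple of $\mathbb E\eta(x)/N$.

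Stationarity also gives $2R\,\mathbb E\eta(y')\ge W_s(y\to y')\,\mathbb E\eta(y)$ for all $y\ne y'$. By irreducibility, $\mathbb E\eta(x)$ is bounded below uniformly in $N$. Hence the systematic error is at least of order $1/N$ whenever $V$ is not constant.

## 4. Ordered Populations

### 4.1 The Free List

We now write the free population as a list $X_t^1,\dots,X_t^{Z_t}$. A new copy is inserted immediately behind its parent, and a dead clone is deleted. The descendants of any clone then occupy consecutive positions.

The intuition is that a fixed position far down the list falls in a given family with probability proportional to the size of that family. This is the weight that the tilted dynamics prescribes. We now make the statement quantitative.

From here on $\kappa_t\in[\min V,\max V]$, so that $b_t,d_t\le R$. In this section $\kappa$ is deterministic. Put $\beta=4/3$ and $M=\beta K^2$. We call a time interval *admissible* if, for all $t\le t'$ in it,

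$$(\beta K)^{-1}\le\Lambda(t,t')\le\beta K.\tag{6}$$

On such an interval $1/M\le Q_{t,t'}1\le M$. Throughout Sections 4 and 5, $f$ is a real function with $\nu(f)=0$ and $\|f\|\le1$.

### 4.2 Factorization of the Generating Function

For a list started from one clone at $x$ at time $0$, and for $|z|\le1$, define

$$G(x,z)=\mathbb E\,z^{Z_u},\qquad H(x,z)=\mathbb E\sum_{j\le Z_u}z^{j-1}f(X_u^j).$$

Set

$$\delta=\min\Big\{\frac1{8M^2R},\ \frac{\gamma}{8RM(2A+K)}\Big\}.$$

**Lemma 1.** *Let $[0,u]$ be admissible, $u\ge1$ and $\rho=\delta/u$. There is a function $B$, independent of $x$, analytic and bounded by $1/\rho$ on the disc $|z-1|\le\rho$, such that*

$$\big|H(x,z)-B(z)[1-G(x,z)]\big|\le2AMe^{-\gamma u/2}\tag{7}$$

*at all points of this disc with $|z|\le1$. Moreover, the number $Z$ of descendants of one clone over any subinterval of $[0,u]$ satisfies*

$$\mathbb EZ^2\le Cu,\qquad \mathbb EZ^4\le Cu^3.\tag{8}$$

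*Proof.* Let $G_\tau,H_\tau$ be the same functions for a clone started at time $u-\tau$. A split replaces $(G,H)$ by $(G^2,H+GH)$, and a death replaces it by $(1,0)$. With $y=G-1$, and with $b,\kappa$ evaluated at time $u-\tau$, the backward equations are

$$\begin{aligned}\partial_\tau y&=(\mathcal L+V-\kappa+by)\,y,& y_0&=z-1,\\ \partial_\tau H&=(\mathcal L+V-\kappa+by)\,H,& H_0&=f.\end{aligned}\tag{9}$$

The same operator appears in both lines. If $\Phi_\tau$ is its propagator, then

$$H_\tau=\Phi_\tau f,\qquad 1-G_\tau=(1-z)\Phi_\tau1.\tag{10}$$

*Step 1: analyticity.* Consider (9) for any complex $z$ with $|z-1|\le\rho$. Duhamel's formula gives

$$\|y_\tau\|\le M\rho+MR\int_0^\tau\|y_\sigma\|^2d\sigma.$$

As long as $\|y\|\le2M\rho$, the right side is at most $M\rho(1+4M^2R\delta)\le\frac32M\rho$. The solution therefore exists on $[0,u]$, satisfies $\|y\|\le2M\rho$, and is analytic in $z$. So is $\Phi_u$.

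Cauchy's estimate bounds the $p$-th factorial moment of $Z_u$ by $2M\,p!\,\rho^{1-p}$. The same argument applies on subintervals, which proves (8).

*Step 2: loss of memory.* We have $\|by\|\le\varepsilon:=2RM\delta$. With $\vartheta=2\varepsilon/\gamma$, the choice of $\delta$ ensures $\vartheta(2A+K)\le1/2$. For a complex number $\alpha$, let

$$w_\tau=\Phi_\tau(f-\alpha)/\Lambda(u-\tau,u),$$

so that $\partial_\tau w=(\mathcal L+V-\Psi)w+byw$. Suppose that $\nu(w_u)=0$, and put $\Omega=\max_{\tau\le u}e^{\gamma\tau/2}\|w_\tau\|$.

Integrating $\partial_\tau\nu(w)=\nu(byw)$ backwards from $u$ gives

$$|\nu(w_\tau)|\le\vartheta\,\Omega\,e^{-\gamma\tau/2}.$$

In particular $|\alpha|=|\nu(w_0)|\le\vartheta\Omega$. Duhamel's formula and (2), applied forwards from $0$, give

$$\|w_\tau-\nu(w_\tau)h\|\le Ae^{-\gamma\tau}(\|f\|+|\alpha|)+A\vartheta\,\Omega\,e^{-\gamma\tau/2}.$$

Together these yield $\Omega\le A\|f\|+\vartheta(2A+K)\Omega$, and hence

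$$\Omega\le2A\|f\|,\qquad|\alpha|\le\|f\|/2.\tag{11}$$

*Step 3: the function $B$.* If $\nu(\Phi_u1)$ vanished, Step 2 with $f=0$ and $\alpha=1$ would contradict (11). Thus

$$\alpha(z)=\nu(\Phi_uf)/\nu(\Phi_u1)$$

is analytic on the disc, and Step 2 applies to it. At $z=1$ we have $y=0$, so $\alpha(1)=\nu(f)=0$.

Consequently $B(z)=\alpha(z)/(1-z)$ is analytic, and $|B|\le1/\rho$ by the maximum principle. By (10), $H-B(1-G)=\Lambda(0,u)w_u$. The bound (7) now follows from (11). ∎

### 4.3 Average over a Window

Fix an integer $m\ge1$ and let $k=\lfloor\sqrt m\rfloor$. The *window* $\varphi$ is the probability distribution of

$$k+1+I+I'+I_1+\dots+I_k.$$

Here all variables are independent, $I$ and $I'$ are uniform on $\{0,\dots,m-1\}$, and the $I_i$ are uniform on $\{0,\dots,k-1\}$.

The window vanishes outside $k<j<3m$. The variables $I,I'$ ensure that

$$\varphi(j)\le1/m,\qquad|\varphi(j+1)-\varphi(j)|\le1/m^2.\tag{12}$$

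On $|z|=1$, each $I_i$ contributes to $\hat\varphi(z)=\sum_j\varphi(j)z^{1-j}$ a factor of modulus at most $\min\{1,2/(k|1-z|)\}$. Therefore

$$|\hat\varphi(z)|\,|1-z|^p\le(2/k)^p\qquad(0\le p\le k).\tag{13}$$

The quantity we measure is $F_t=\sum_j\varphi(j)f(X_t^j)$, summed over the occupied positions. We also set

$$n=\lceil6K^2m\rceil,\qquad U=\lfloor a\sqrt m/2\rfloor,\qquad 0<a\le a_0:=\min\Big\{1,\frac\delta{16},\frac{10^{-4}}{RK^2}\Big\}.$$

The number $a$ is fixed, and constants may depend on it. We write $\epsilon_m$ for any bound of the form $Ce^{-c\sqrt m}$. Powers of $m$ can be absorbed into $\epsilon_m$. In the proofs we may assume that $m$ is large, since the remaining cases are covered by increasing $C$.

Over an admissible interval of length at most $2U$, the number $Z$ of descendants of $n$ clones has mean at least $n/M\ge9m/2$. For independent nonnegative variables $Y_i$, the inequality $e^{-v}\le1-v+v^2/2$ for $v\ge0$ implies [19]

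$$\mathbb P\Big(\sum Y_i\le\sum\mathbb EY_i-v\Big)\le\exp\Big(-\frac{v^2}{2\sum\mathbb EY_i^2}\Big).$$

Applied to the $n$ family sizes, and combined with (8), this gives

$$\mathbb P(Z<3m)\le e^{-cm/U}\le\epsilon_m.\tag{14}$$

**Lemma 2.** *Let $[0,u]$ be admissible, with $1\le u\le2U$. For the free list started from any $n$ clones,*

$$|\mathbb EF_u|\le Cm\,e^{-\gamma u/2}+\epsilon_m.$$

*Proof.* Let $x_1,\dots,x_n$ be the initial configurations. The generating functions of the whole list are

$$\mathcal G=\prod_iG(x_i,z),\qquad\mathcal H=\sum_iH(x_i,z)\prod_{l<i}G(x_l,z).$$

Insert (7). Because $B$ does not depend on $x_i$, the sum telescopes. For $|z|=1$ and $|z-1|\le\rho$ we obtain

$$|\mathcal H-B\,(1-\mathcal G)|\le2AMn\,e^{-\gamma u/2}.\tag{15}$$

Let $B_k$ be the Taylor polynomial of $B$ at $1$ of degree $k-1$. The $p$-th Taylor coefficient has modulus at most $\rho^{-p-1}$. Our choice of $a$ gives $k\rho\ge8$.

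For $|z|=1$ put $q=2|1-z|/\rho$. If $q\le1$, then (15) applies and $|B-B_k|\le2q^k/\rho$. If $q>1$, then $|\mathcal H|\le Mn$ and $|B_k|\le2q^k/\rho$. On the whole unit circle, therefore,

$$|\mathcal H-B_k(1-\mathcal G)|\le Cm\,(q^k+e^{-\gamma u/2}).\tag{16}$$

For a series $S=\sum_js_jz^{j-1}$, let $[S]$ be the mean of $\hat\varphi S$ over the unit circle. Then $[S]=\sum_j\varphi(j)s_j$, and in particular $[\mathcal H]=\mathbb EF_u$. By (13), $|\hat\varphi|q^k\le2^{-k}$. Hence (16) gives

$$\big|\mathbb EF_u-[B_k]+\mathbb E[B_kz^{Z_u}]\big|\le Cm\,(2^{-k}+e^{-\gamma u/2}).$$

The polynomial $B_k$ involves only positions $j\le k$, so $[B_k]=0$. The polynomial $B_kz^{Z_u}$ involves only positions $j>Z_u$, so $[B_kz^{Z_u}]=0$ when $Z_u\ge3m$. In all cases $|[B_kz^{Z_u}]|\le2/\rho\le k$, again by (13). The bound (14) completes the proof. ∎

Up to exponentially small terms, the discreteness effects are thus confined to the two ends of the list, where the window vanishes.

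## 5. Pruning at the End of the List

### 5.1 The Ordered Algorithm

Given $\kappa_t$, a list of $N$ clones evolves as follows.

1. Every clone jumps with rates $W_s$.
2. At rate $b_t(x)$, a clone at $x$ inserts a copy immediately behind itself. The clone pushed to position $N+1$ is erased.
3. At rate $d_t(x)$, a clone at $x$ is deleted. The last remaining clone is then duplicated to fill position $N$.

With a linked list, each insertion or deletion takes a bounded number of operations. Positions are needed only at measurement times, which we take to be integers.

### 5.2 Comparison with the Free List

**Lemma 3.** *Let $N\ge n$, let $\kappa$ be deterministic, and let $[0,u]$ be admissible with $u\le2U$. The ordered algorithm can be coupled with the free list started from its first $n$ clones so that, for each $t\le u$, their first $3m$ entries agree except with probability $\epsilon_m$.*

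*Proof.* Mark the first $n$ clones. Copies made in step 2 inherit the mark, and those made in step 3 do not. When a marked clone is pushed to position $n+1$, remove its mark and put a duplicate of it at the front of an auxiliary list that evolves freely. Call this event a transfer.

The marked clones always form an initial segment. This segment, followed by the auxiliary list, is a realization of the free list. It suffices to show that at least $3m$ clones are marked at time $t$.

At time $0$, and just after each transfer, exactly $n$ clones are marked. The clones marked at time $t$ are all the free descendants of those marked at the last such moment. Transfers occur at rate at most $nR$. The strong Markov property, a union bound over these moments and (14) bound the failure probability by $(1+nRu)\epsilon_m$. ∎

Combining Lemmas 2 and 3, the ordered algorithm satisfies

$$\big|\mathbb E[F_t\mid\text{history up to }t-u]\big|\le Cm\,e^{-\gamma u/2}+\epsilon_m\tag{17}$$

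whenever $[t-u,t]$ is admissible and $1\le u\le2U$. The list at time $t-u$ is arbitrary, so errors do not accumulate with time.

### 5.3 Fluctuations of the Window Average

We now allow a random reference rate. The list is run conditionally on the whole function $\kappa$ and does not influence it.

**Lemma 4.** *Let $N\ge n$, and let $t_0\ge U$ and $T\ge1$ be integers. Suppose that each interval of length $U$ in $[0,t_0+T]$ is admissible except with probability $\epsilon_m$. Then $|\mathbb EF_t|\le\epsilon_m$ for $t_0\le t\le t_0+T$, and*

$$\mathbb E\Big(\frac1T\sum_{t=t_0+1}^{t_0+T}F_t\Big)^2\le\frac C{mT}+\epsilon_m.$$

*Proof.* The first claim is (17) with $u=U$, averaged over $\kappa$. For the second, let $\ell=\lceil6\gamma^{-1}\log m\rceil$, so that $2\ell\le U$ for large $m$. Divide the measurement times into consecutive blocks of $\ell$ times, the last block being possibly shorter.

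*One block.* We show that every block $J$ satisfies

$$\mathbb E\Big(\sum_{t\in J}F_t\Big)^2\le C|J|/m.\tag{18}$$

Shift time so that $J$ starts at $\ell$, and condition on $\kappa$ and on the list at time $0$. At a cost $\epsilon_m$, we may assume that $[0,\max J]$ is admissible and, by Lemma 3, replace the list by the free one.

Let $Z^i_t$ refer to the family of the $i$-th ancestor, and let $S^i_t=\sum_{l<i}Z^l_t$. By (12),

$$F_t=\sum_{i\le n}\varphi(S^i_t)Z^i_t(f)+\Delta_t,\qquad|\Delta_t|\le m^{-2}\sum_{i\le n}(Z_t^i)^2.$$

By (8), $\mathbb E(\sum_{t\in J}\Delta_t)^2\le C|J|^2\ell^3/m^2\le C|J|/m$.

For a single family, decomposing pairs of clones according to the time at which they split gives

$$\mathbb E[Z_t(f)Z_t(f')]=Q_{0,t}(ff')+2\int_0^tQ_{0,\tau}\big[b_\tau\,(Q_{\tau,t}f)(Q_{\tau,t}f')\big]d\tau.$$

If $\nu(f')=0$, then (2) and (6) bound this by $C\|f'\|$. Taking $f'=Q_{t,t'}f$ yields

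$$|\mathbb E[Z_t(f)Z_{t'}(f)]|\le Ce^{-\gamma|t'-t|}.$$

Put $D_i=\sum_{t\in J}\varphi(S^i_t)Z^i_t(f)$. Given the families $1,\dots,i-1$, the coefficients $\varphi(S_t^i)$ are fixed and at most $1/m$. So $D_i$ has conditional second moment at most $C|J|/m^2$. Its conditional mean has modulus at most $C|J|e^{-\gamma\ell}/m$.

After subtraction of these means the $D_i$ are orthogonal. Hence $\mathbb E(\sum_iD_i)^2\le C|J|/m$, which proves (18).

*All blocks.* By (18) and the Cauchy–Schwarz inequality, pairs of equal or adjacent blocks contribute at most $CT/m$ to $\mathbb E(\sum_tF_t)^2$.

Every other pair of times $t<t'$ has $t'-t>\ell$. Apply (17) at time $t'$, recalling that $|F_t|\le1$. If $t'-t<U$, the choice $u=\ell$ gives $|\mathbb EF_tF_{t'}|\le C/m^2$. Otherwise the choice $u=U$ gives the bound $\epsilon_m$.

The total is at most $CT/m+CTU/m^2+T^2\epsilon_m$. Since $U\le\sqrt m$, the claim follows. ∎

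## 6. $\Psi(s)$ from Ordered Populations

Both estimators have the form

$$\hat\Psi=\frac1T\sum_{t=t_0+1}^{t_0+T}\sum_j\varphi(j)\,V(X_t^j).\tag{19}$$

It remains to produce an admissible reference rate without knowing $\Psi$.

### 6.1 The Reference Rate

The uniform algorithm is accurate enough for this purpose.

**Lemma 5.** *Let $\kappa_t=\eta_t(V)$ come from the uniform algorithm with $N$ clones and any initial condition. For $1\le p\le N/(2K)$, a given interval of length $u$ fails to be admissible with probability at most*

$$2\beta^{-p/2}\exp(16RK^2p^2u/N).$$

*Proof.* Take the interval to be $[0,u]$, and set $Y_t=\eta_t(h)/[\eta_0(h)\Lambda(0,t)]$. By (4), the drift of $Y^{\pm p}$ is

$$Y^{\pm p}\sum\omega\,[(1+\xi)^{\pm p}-1\mp p\xi].$$

Since $p|\xi|\le1/2$, Taylor's formula bounds the bracket by $8p^2\xi^2$. Hence $Y_t^{\pm p}\exp(-16RK^2p^2t/N)$ are nonnegative supermartingales.

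By the maximal inequality, $Y$ stays in $[\beta^{-1/2},\beta^{1/2}]$ except with the stated probability. On that event

$$\Lambda(t,t')=\frac{Y_t}{Y_{t'}}\,\frac{\eta_{t'}(h)}{\eta_t(h)}$$

satisfies (6). ∎

### 6.2 Constant Population

Run the uniform algorithm with $N$ clones, and use $\kappa_t=\eta_t(V)$ to drive the ordered algorithm with $N$ other clones.

**Theorem 1.** *Let $N\ge6K^2m$, and let $t_0\ge\sqrt m$ and $T\ge1$ be integers. For any initial configurations,*

$$|\mathbb E\hat\Psi-\Psi|\le Ce^{-c\sqrt m},\qquad\mathbb E(\hat\Psi-\Psi)^2\le\frac C{mT}+Ce^{-c\sqrt m}.$$

*At any time $t\ge t_0$, the clone at an independent position drawn from $\varphi$ has a law within $Ce^{-c\sqrt m}$ of $\nu$ in total variation. For $m=\lfloor N/(6K^2)\rfloor$, all these bounds hold with $N$ in place of $m$.*

*Proof.* Take $a=a_0$, and apply Lemma 5 with $p=\sqrt m$ and $u=U$. The failure probability is at most

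$$2\exp\big[(3Ra-\tfrac12\log\beta)\sqrt m\,\big]\le\epsilon_m,$$

so Lemma 4 applies. By (1), the function $f=(V-\Psi)/R$ satisfies $\nu(f)=0$ and $\|f\|\le1$, which gives the first two bounds. For the third, take $f=\mathbf 1_E-\nu(E)$ for an arbitrary set $E$ of configurations. ∎

For the parameters of [1], Section 2.3 shows that $m=\lfloor N/8\rfloor$ is allowed. If no bound on $K$ is known, the choice $m=\lfloor N/\log N\rfloor$ is valid for every model once $N$ is large.

### 6.3 Non-Constant Population

The free list need not be stored all at once, so the window can be much longer than the number of clones in memory. Let $N\ge2/a$ be that number. Take $m=N^2$, so that $U=\lfloor aN/2\rfloor$, and proceed as follows.

1. Perform, one after another, $N$ independent runs of the uniform algorithm, each with $N$ clones and duration $2U$. Let the constant $\kappa$ be a median of their time averages of $\eta_t(V)$.
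2. Treat $n$ ancestors, started in a fixed configuration, one after another under the free dynamics. Follow a clone until it dies or reaches time $2U$. At each split, put the copy and its birth time on a stack. When a clone is finished, resume with the most recently stored copy, or with the next ancestor if the stack is empty.
3. Return (19) with $t_0=T=U$. Return $\kappa$ instead if the stack would reach size $N$, or if fewer than $3m$ clones are found at some measurement time.

Step 2 visits the clones alive at a given time in the order of the free list. One counter per measurement time therefore supplies the positions needed in (19).

**Theorem 2.** *This procedure stores at most $N$ clones and $O(N)$ numbers. It simulates at most $CN^3$ events on average, and its output satisfies*

$$|\mathbb E\hat\Psi-\Psi|\le Ce^{-cN},\qquad\mathbb E(\hat\Psi-\Psi)^2\le CN^{-3}.$$

*Proof.* We may assume that $N$ is large. By Lemma 5 with $p=20$, each run of step 1 makes $[0,2U]$ admissible except with probability at most $2\beta^{-10}e^{0.64}<1/4$. The time average of such a run is within $\log(\beta K)/(2U)$ of $\Psi$.

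By Hoeffding's inequality, the median has the same property except with probability $e^{-N/8}$. When it does, $[0,2U]$ is admissible for the constant rate $\kappa$.

The stack can reach size $N$ only if some ancestral line splits $N$ times before time $2U$. Splitting rates are at most $R$. A union bound over the lines bounds the probability of this event by

$$n\,2^N\frac{(2RU)^N}{N!}\le n\,(2eRa)^N\le n\,2^{-N}.$$

Now compare with the ordered algorithm of size $n$, run with the same $\kappa$ and the same ancestors. By Lemma 3 and a union bound over the measurement times, the two outputs coincide except with probability $\epsilon_m=Ce^{-cN}$. Both lie in $[\min V,\max V]$. Lemma 4 then gives both error bounds, since $mT$ is of order $N^3$.

Step 1 costs $O(N^3)$ events on average. In step 2, the mean population is at most $Mn$ when $[0,2U]$ is admissible. Otherwise it is at most $ne^{2RU}\le ne^{N/8}$, and this case has probability at most $e^{-N/8}$. The mean cost of step 2 is therefore $O(nU)=O(N^3)$. ∎

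The average of $J$ independent outputs has a root mean square error at most $C(JN^3)^{-1/2}+Ce^{-cN}$. It follows the Monte Carlo rate in the total cost down to an exponentially small level.

## 7. Discussion

The $1/N$ error of cloning algorithms can be avoided by changing how the population is pruned and read. A systematic error $\varepsilon$ requires of order $1/\varepsilon$ clones under uniform pruning. The same holds after the time delay in the solvable case of Section 3.1. With genealogical ordering, of order $\log^2(1/\varepsilon)$ clones suffice at constant population, and of order $\log(1/\varepsilon)$ stored clones suffice for the non-constant algorithm. In both cases the stochastic error keeps its usual order in the simulation cost.

The results are analytical and asymptotic, and we have not tested them numerically. The constants are not optimized. They deteriorate when the gap $\gamma$ closes or when $K$ is large, as happens in large systems and near dynamical phase transitions. Theorem 2 also needs bounds on the model constants in order to choose $a$ and $n$. We therefore make no claim about the population size at which ordering becomes preferable to reweighting in practice.

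Two questions remain open. The exponent $\sqrt N$ in Theorem 1 comes from balancing the loss of memory $e^{-\gamma u/2}$ against the term $e^{-cN/u}$ caused by large families, and we have not shown that it is optimal. The proof also uses exponential tails of the family sizes, which Poisson cloning provides. Versions that create many copies at a single jump, as in [1, 3], would need a separate analysis.
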